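# The center of the elliptic algebra $\mathcal A_{q,p}(\widehat{\mathfrak{gl}}_N)$ at every level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frappat, Issing and Ragoucy showed that the quantum determinant generates the center of $\mathcal A_{q,p}(\widehat{\mathfrak{gl}}_N)$ for generic parameters. We determine the center, over formal power series in the nome, for every $q$ that is not a root of unity and every level $c$. In the algebra itself the quantum determinant always generates the center. In the completion acting on smooth modules it does so if and only if $q^{2(c+N)}$ is not a root of unity. At each remaining level, including $c=-N$, the center is freely generated by the quantum determinant and $N-1$ further explicit series.

## 1. Introduction

### 1.1 Known results

Foda, Iohara, Jimbo, Kedem, Miwa and Yan [F1, F2] defined the algebra for $N=2$, over formal power series in the nome, and proved that its quantum determinant is central. Frappat, Issing and Ragoucy [FIR] treated all $N$. Their main theorem says that the quantum determinant is central and generates the center when $p,q,c$ satisfy no relation. The generation statement rests on an identification with the quantum affine algebra, for which they refer to the twist of [JKOS]. They note that this twist had not been evaluated for $N>2$.

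Avan, Frappat and Ragoucy [AFR] then constructed additional central series at $c=-N$. Hu, Li and Zhang [HLZ] proved a Liouville formula and identities for quantum minors. Neither paper determines the center.

For quantum affine algebras, central elements at the critical level are constructed in [RS, DE, FJMR, JLM]. Analogues of the Feigin–Frenkel theorem (see [Fr]) are known for quantum vertex algebras with a formal deformation parameter [JKMY, KM]. For numerical $q$, I know of no previous determination of the completed center at the critical level, even at $p=0$.

### 1.2 The algebra

Let $N\ge2$ and $V=\mathbb C^N$. Matrix indices are read modulo $N$, and $[j]\in\{0,\dots,N-1\}$ is the residue of $j$. Let $P$ be the flip of $V\otimes V$. Put $(\tau X)_{ij}=X_{i+1,j+1}$; on $\operatorname{End}(V\otimes V)$, $\tau$ acts in the first factor.

Fix $q\in\mathbb C^\times$, **not a root of unity**, and a root $q^{1/N}$. Set
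$$t=q^{2/N},\quad Q=q^2,\quad s=p^{1/N},\quad \gamma=q^{2c/N},\quad s^*=s/\gamma,\quad \lambda=\gamma Q .$$
Here $s$ is a formal variable and $\gamma$ is an arbitrary nonzero complex number. A star denotes the substitution $s\mapsto s^*$. The spectral parameter is $\zeta$, and $z=\zeta^N$. With $\Theta_p(z)=(z;p)_\infty(p/z;p)_\infty(p;p)_\infty$, Belavin's matrix is
$$E(\zeta)=\frac{(p^N;p^N)^3_\infty}{(p;p)^3_\infty}\,\Theta_p(z)\sum_{a,m,n\bmod N}\zeta^mt^ns^{mn}\frac{\Theta_{p^N}(p^{m+n}Qz)}{\Theta_{p^N}(p^nz)\,\Theta_{p^N}(p^mQ)}\;e_{a,a+m}\otimes e_{a+m+n,a+n}.$$
It satisfies the Yang–Baxter equation [B, T, RT]
$$E_{12}(\zeta_1/\zeta_2)E_{13}(\zeta_1/\zeta_3)E_{23}(\zeta_2/\zeta_3)=E_{23}(\zeta_2/\zeta_3)E_{13}(\zeta_1/\zeta_3)E_{12}(\zeta_1/\zeta_2).$$
This is the only cited result that the proofs use. Put
$$\rho(z)=\exp\sum_{n\ge1}\frac{(1-Q^n)(1-Q^{(N-1)n})}{1-Q^{Nn}}\frac{z^n}{n},\qquad
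\mathcal R^+(\zeta)=t^{\frac{1-N}2}\frac{\prod_{j\ge0}\rho(p^jz)}{\prod_{j\ge1}\rho(p^j/z)}\,\frac{\Theta_p(Q)}{\Theta_p(Qz)}\,E(\zeta),$$
expanded first in $s$ and then in $\zeta$. This is the matrix $\widehat R$ of [FIR], up to a constant diagonal change of basis of $V$. Their $z^2$ is our $z$.

Following [F1], write
$$\mathcal L(\zeta)=\sum_{a\bmod N}\ \sum_{n\in\mathbb Z}(s^*)^{\max(0,-n)}\,\mathbf x_{a,n}\,\zeta^n\,e_{a,a+n}.$$
Let $A$ be the universal $s$-adically complete, torsion-free $\mathbb C[[s]]$-algebra generated by the $\mathbf x_{a,n}$ and $\mathbf x_{a,0}^{-1}$, subject to
$$\mathcal R^+(\zeta_1/\zeta_2)\,\mathcal L_1(\zeta_1)\mathcal L_2(\zeta_2)=\mathcal L_2(\zeta_2)\mathcal L_1(\zeta_1)\,\mathcal R^{*+}(\zeta_1/\zeta_2).\tag{1}$$
This is the definition of [F1] for general $N$, with two conventions added: $\mathcal L$ is invertible, and relations may be divided by $s$. Put $\mathcal L^+=\mathcal L$ and $\mathcal L^-(\zeta)=\tau\mathcal L(s^*\zeta)$.

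Let $\mathcal J_m$ be the left ideal generated by $s^m$ and the $\mathbf x_{a,n}$ with $n<-m$. The completed algebra is $\widetilde A=\varprojlim A/\mathcal J_m$, the analogue of the completion in [FJMR].

For a matrix series $L$ and sets $I=\{i_1<\dots<i_k\}$, $J=\{j_1<\dots<j_k\}$, put
$$\Delta_{I,J}(\zeta)=\sum_{\pi\in\mathfrak S_k}\operatorname{sgn}(\pi)\,L_{i_1j_{\pi(1)}}(\zeta)L_{i_2j_{\pi(2)}}(t^{-1}\zeta)\cdots L_{i_kj_{\pi(k)}}(t^{1-k}\zeta).$$
The case $k=N$ is the quantum determinant. Define $D_n\in A$ by
$$\operatorname{qdet}\mathcal L(\zeta)=\sum_{n\in\mathbb Z}(s^*)^{\max(0,-Nn)}D_n\,\zeta^{Nn}.$$
The element $D_0\equiv\mathbf x_{1,0}\cdots\mathbf x_{N,0}\pmod s$ is invertible.

### 1.3 Results

Let $\ell\in\{1,2,\dots,\infty\}$ be the multiplicative order of $\lambda^N=q^{2(c+N)}$. For $\ell<\infty$, formula (9) below defines elements $S_{k,n}\in\widetilde A$ for $1\le k\le N-1$ and $n\in\mathbb Z$. For $\ell=\infty$ there are none.

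Let $\mathcal P$ be the polynomial ring in the symbols $D_n$ and $S_{k,n}$, with $D_0$ inverted. Put
$$\widehat{\mathcal P}=\varprojlim_m\ \mathcal P/(D_n,\,S_{k,n}:\ n<-m).$$

**Theorem A.** *Let $q$ not be a root of unity, and let $c$ be arbitrary.*

1. *The center of $A$ is $\mathbb C[D_0^{\pm1},\,D_n\ (n\neq0)][[s]]$, and the $D_n$ are algebraically independent.*
2. *The natural map from $\widehat{\mathcal P}[[s]]$ to the center of $\widetilde A$ is an isomorphism.*

*In particular, the quantum determinant topologically generates the center of $\widetilde A$ if and only if $q^{2(c+N)}$ is not a root of unity.*

At $c=-N$ the $S_{k,n}$ are the coefficients of the series of [AFR], up to conventions and a quantum determinant factor. The new statement there is that they are free generators of the whole center, which is an elliptic Feigin–Frenkel theorem. For $1<\ell<\infty$ the central elements themselves appear to be new.

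We also prove the required identification with the trigonometric algebra $U$ of Section 4.

**Theorem B.** *Under the same hypotheses, the product (14) defines an isomorphism $A\cong U[[s]]$. The ordered monomials in the generators form a topological basis of $A$.*

As in [F1, F2, JKOS], the nome is formal. No claim is made about special numerical values of $p$.

## 2. The $R$-matrix and the quantum determinant

Put
$$r(\zeta)=(1-z)\sum_{i,j}t^{[j-i]}e_{ii}\otimes e_{jj}+(1-Q)\sum_{m=1}^N\sum_i\zeta^m\,e_{i,i+m}\otimes e_{i+m,i}.$$
Its blocks have size at most two. From them one reads off that $r(1)=(1-Q)P$, that $r(t)$ is injective on $S^2V$, and that
$$r_{12}(\zeta)\,r_{21}(1/\zeta)=(1-Qz)(1-Q/z).\tag{2}$$
Define power series in $\zeta$ and $\zeta^{-1}$ respectively:
$$R^+(\zeta)=t^{\frac{1-N}2}\frac{\rho(z)\,r(\zeta)}{1-Qz},\qquad R^-(\zeta)=R_{21}^+(1/\zeta)^{-1}=t^{\frac{1-N}2}\frac{-(tz)^{-1}\,r(\zeta)}{\rho(1/z)\,(1-(Qz)^{-1})}.$$
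With $\mathsf K=R^+(0)$ we have $R^-(\infty)=\tau\mathsf K=\mathsf K_{21}^{-1}$.

Suppose that $\beta_j^{-1}b_j\to1$ as $j\to+\infty$ and $b_j\beta_{j+1}^{-1}\to1$ as $j\to-\infty$. The product of the $b_j$ *with regulators* $\beta_j$ is
$${\prod_j}'\,b_j=\lim_{M\to\infty}b_{-M}\,\beta_{-M+1}^{-1}\,b_{-M+1}\cdots\beta_M^{-1}\,b_M .$$
Write $\operatorname{sg}j=+$ for $j\ge0$ and $\operatorname{sg}j=-$ for $j<0$. The next lemma is a form of the averaging idea of [RF, Fro, JKOS].

**Lemma 1.** $\mathcal R^+(\zeta)=\prod_j'\tau^jR^{\operatorname{sg}j}(s^j\zeta)$, *with regulators $\tau^j\mathsf K$.*

*Proof.* Let $E'$ be the product, with regulators $\tau^jr(0)$, of the factors $\tau^jr(s^j\zeta)$ for $j\ge0$ and $-(tp^jz)^{-1}\tau^jr(s^j\zeta)$ for $j<0$. It converges $s$-adically, and analytically for $|s|<1$, $\zeta\ne0$. After collecting scalar factors, the claim becomes
$$E'=(Q;p)_\infty(p/Q;p)_\infty\,E .$$
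We prove this for small complex $s\neq0$.

Let $\varpi=e^{2\pi i/N}$, $g=\operatorname{diag}(\varpi^a)$ and $h=\sum_a e_{a,a+1}$, so that $\tau=\operatorname{Ad}h$. Both $F=E$ and $F=E'$ are holomorphic on $\mathbb C^\times$ and satisfy
$$F(\varpi\zeta)=g_1^{-1}F(\zeta)g_1,\qquad \tau F(s\zeta)=-(tz)^{-1}F(\zeta).\tag{3}$$
The second identity follows by shifting $n$ in $E$ and $j$ in $E'$.

Expand the first tensor factor of $F$ in the basis $g^ih^j$. By (3), each scalar coefficient is a multiple of $\zeta^j\Theta_p(\varpi^its^jz)$. This function is nonzero at $\zeta=1$, because $s$ is small and $t$ is not a root of unity. So $F$ is determined by $F(1)$.

We have $E(1)=P$. In $E'(1)$, move the middle factor $(1-Q)P$ to the far right. By (2), the factors numbered $-j$ and $j$ then combine, successively for $j=1,2,\dots$, into the scalar $(1-Qp^j)(1-p^j/Q)$. This proves the claim. ∎

Define $\mathcal R^-$ and $\bar{\mathcal R}$ by replacing the factor $j=0$ in Lemma 1 by $R^-(\zeta)$ and $r(\zeta)$ respectively. Shifting and reversing the product gives
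$$\mathcal R^-(\zeta)=\tau\mathcal R^+(s\zeta)=\mathcal R_{21}^+(1/\zeta)^{-1}.\tag{4}$$
Modulo any power of $s$, $\bar{\mathcal R}$ is a Laurent polynomial. Each $\mathcal R^\pm$ is $\bar{\mathcal R}$ times a nonzero scalar series independent of $s$. Hence (1) is equivalent to the same relation with $\bar{\mathcal R}$ or $\mathcal R^-$.

Now substitute $s^*\zeta_i$ for one or both variables in (1) and use (4). With $\zeta=\zeta_1/\zeta_2$ and either sign $\epsilon$, we obtain
$$\begin{aligned}
\mathcal R^\pm(\zeta)\,\mathcal L_1^\epsilon\mathcal L_2^\epsilon&=\mathcal L_2^\epsilon\mathcal L_1^\epsilon\,\mathcal R^{*\pm}(\zeta),\\
\mathcal R^\pm(\gamma^{\pm1}\zeta)\,\mathcal L_1^\pm\mathcal L_2^\mp&=\mathcal L_2^\mp\mathcal L_1^\pm\,\mathcal R^{*\pm}(\zeta).
\end{aligned}\tag{5}$$
The two relations in the second line are equivalent by (4).

**Fusion.** This is the argument of [FIR]. Let $L$ be $\mathcal L^\pm$, or one of $E_{10},\mathcal R^\pm_{10}$ regarded as a matrix in the factor 1. In each case $L$ satisfies an RLL relation with $\bar{\mathcal R}$.

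At $\zeta=t$ the scalar coefficient in the formula for $E$ is symmetric in $m,n$. So $\bar{\mathcal R}(t)$ kills $\wedge^2V$. On $S^2V$ it has a left inverse, since this holds at $s=0$. Therefore $L_1(\zeta)L_2(\zeta/t)$ preserves $\wedge^2V$, and $L_1(\zeta)\cdots L_k(t^{1-k}\zeta)$ preserves $\wedge^kV$. The restriction $L^{(k)}(\zeta)$ has entries $\Delta_{I,J}(\zeta)$.

Let $\varepsilon_I$ be the sign of the shuffle $(I,I^c)$, and put
$$\widehat L^{(k)}(\zeta)_{J,I}=\varepsilon_I\varepsilon_J\,\Delta_{I^c,J^c}(t^{-k}\zeta).$$
The inclusion $\wedge^NV\subset\wedge^kV\otimes\wedge^{N-k}V$ gives the Laplace expansion
$$L^{(k)}(\zeta)\,\widehat L^{(k)}(\zeta)=\operatorname{qdet}L(\zeta).\tag{6}$$

**Lemma 2.** *The series $\operatorname{qdet}\mathcal R^\pm_{10}(\zeta)$ is a scalar $C(s)\in1+s\,\mathbb C[[s]]$ independent of $\zeta$. The $D_n$ are central in $A$. If $\mathsf t$ is transposition in either tensor factor, then*
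$$\mathcal R^\pm(\zeta/Q)^{\mathsf t}\,\big(\mathcal R^\pm(\zeta)^{-1}\big)^{\mathsf t}=1.\tag{7}$$

*Proof.* The matrix $E$ commutes with $g\otimes g$ and $h\otimes h$. So $\operatorname{qdet}E_{10}$ commutes with $g$ and $h$, and is scalar. By (3) it is a holomorphic function $e(z)$ with
$$e(pz)=(-z)^{-N}Q^{N(N-1)/2-1}e(z).$$
It vanishes at $\zeta=t^i$ for $1\le i<N$. Indeed, $E_{i0}(t)E_{i+1,0}(1)=P_{i+1,0}E_{i,i+1}(t)$, and $E_{i,i+1}(t)$ commutes with the later factors and kills $\wedge^NV$. Hence $e(z)$ is a constant multiple of $\Theta_p(Qz)\prod_{i=1}^{N-1}\Theta_p(Q^{-i}z)$.

Since $\prod_{i=0}^{N-1}\rho(Q^{-i}z)=(1-z)/(1-Q^{1-N}z)$, the $\rho$-factors of $\mathcal R^+$ contribute $\Theta_p(z)/\Theta_p(Q^{1-N}z)$. All theta functions of $z$ therefore cancel in $\operatorname{qdet}\mathcal R^+_{10}$. Setting $s=\zeta=0$ gives $C(0)=1$. The case of $\mathcal R^-$ follows from (4).

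Applying (1) $N$ times and restricting to $\wedge^NV$ gives $D_n\mathbf x=\chi\,\mathbf xD_n$ for each generator $\mathbf x=\mathbf x_{a,k}$, where $\chi=C(s^*)/C(s)$. The element $D_0$ is a convergent sum of words of length $N$, so $D_0^2=\chi^ND_0^2$. Since $D_0$ is invertible and $\chi\equiv1\pmod s$, we get $\chi=1$.

Finally, apply (6) to $L=\mathcal R^\pm_{10}$, with $k=1$ at $\zeta$ and with $k=N-1$ at $\zeta/t$. The same minors occur in both identities, and they give $\sum_j(L(\zeta)^{-1})_{ji}L_{i'j}(\zeta/Q)=\delta_{ii'}$. This is (7) for the first factor. Full transposition gives it for the second. ∎

## 3. The additional central elements

Call an $A$-module *smooth* if it is killed by a power of $s$ and $\mathcal L^-(\zeta)v$ is a Laurent polynomial for every vector $v$.

By (5), $\mathcal L_2^-(\zeta)\mathcal L_1^\pm(\xi)$ is $\mathcal L_1^\pm(\xi)\mathcal L^-_2(\zeta)$ multiplied on both sides by numerical matrices. Modulo a power of $s$, these are Laurent series in $(\xi/\zeta)^{\pm1}$, so each coefficient in $\xi$ is a finite sum. Thus the vectors $v$ for which $\mathcal L^-(\zeta)v$ is a Laurent polynomial are preserved by the $\mathbf x_{a,n}$. They are also preserved by $D_0^{-1}$, and these elements generate $A$ topologically.

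It follows that each $A/\mathcal J_m$ is smooth. So $\widetilde A$ is an algebra acting on smooth modules, and an element acting as zero on all of them is zero.

Assume $\ell<\infty$ and fix $1\le k<N$. On $W=(\wedge^kV)^{\otimes\ell}$ put
$$L_W(\zeta)=L_1^{(k)}(\zeta)L_2^{(k)}(\lambda\zeta)\cdots L_\ell^{(k)}(\lambda^{\ell-1}\zeta),\qquad \widehat L_W(\zeta)=\widehat L^{(k)}_\ell(\lambda^{\ell-1}\zeta)\cdots\widehat L_1^{(k)}(\zeta).$$
By (6), $\widehat{\mathcal L}^-_W$ is $(\mathcal L_W^-)^{-1}$ times a central series. Write $\mathcal R_W^\pm$ for $L_W$ when $L=\mathcal R^\pm_{10}$.

**Lemma 3.** *There is $\sigma\in GL(W[[s]])$, preserving weights modulo $s$, such that*
$$\sigma\,\mathcal R_W^\pm(\lambda\zeta)=\mathcal R_W^\pm(\zeta)\,\sigma.\tag{8}$$

*Proof.* The blocks of $\mathcal R_W^\pm(\lambda\zeta)$ have parameters $\lambda\zeta,\dots,\lambda^\ell\zeta$, and $\lambda^\ell$ is an $N$-th root of unity. By (3), conjugating the last block by $\operatorname{diag}(\lambda^{\ell a})^{\otimes k}$ changes its parameter to $\zeta$.

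By the Yang–Baxter equation, $PE(u/v)$ interchanges adjacent factors with parameters $u,v$. Use these operators to move the last block to the front. Let $\sigma$ be the composite of the diagonal operator and these interchanges.

The ratios used satisfy $(u/v)^N=\lambda^{Ni}Q^j$ with $0<i<\ell$. This differs from $Q^{\pm1}$, since $Q$ is not a root of unity. So $\sigma$ is invertible by (2). It preserves weights modulo $s$ because $r$ does.

Moving one factor to the left through a block preserves the antisymmetry of the block, by fusion. Moving one to the right is a scalar multiple of the inverse of such an operator, by (4), so it does too. An interchange of two blocks can be decomposed into moves of either kind. Hence $\sigma$ preserves $W$. ∎

Define
$$S_k(\zeta)=\operatorname{tr}_W\big(\sigma\,\mathcal L_W^+(\zeta)\,\widehat{\mathcal L}^-_W(\zeta)\big),\qquad S_{k,n}=\text{the coefficient of }\zeta^{N\ell n}\text{ in }S_k(\zeta).\tag{9}$$
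On each vector of a smooth module, $S_k(\zeta)$ gives a Laurent series. So $S_{k,n}\in\widetilde A$, and $S_{k,n}\to0$ as $n\to-\infty$. Likewise $D_n\to0$, since the $D_n$ with $n\le0$ are coefficients of $\operatorname{qdet}\mathcal L^-$.

**Proposition 4.** *The $S_{k,n}$ are central in $\widetilde A$.*

*Proof.* We insert $\sigma$ into the trace argument of [RS]. Put $M=\mathcal L_W^+(\zeta)\widehat{\mathcal L}_W^-(\zeta)$ and $x=\zeta/\xi$. By (5),
$$\mathcal L_0^-(\xi)\,\mathcal L^+_W=\mathcal R_W^+(\gamma x)\,\mathcal L_W^+\,\mathcal L_0^-(\xi)\,\mathcal R_W^{*+}(x)^{-1},$$
$$\mathcal L^-_0(\xi)\,\mathcal R_W^{*+}(x)^{-1}\,\widehat{\mathcal L}_W^-=\widehat{\mathcal L}_W^-\,\mathcal R_W^+(x)^{-1}\,\mathcal L_0^-(\xi).$$
Modulo a power of $s$, each coefficient in $\xi$ is a finite sum. So these identities can be composed on a smooth module. Treating $\mathcal L_0^+$ in the same way, we get
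$$\mathcal L_0^-M=\mathcal R_W^+(\gamma x)\,M\,\mathcal R_W^+(x)^{-1}\mathcal L_0^-,\qquad \mathcal L_0^+M=\mathcal R_W^-(x)\,M\,\mathcal R_W^-(x/\gamma)^{-1}\mathcal L_0^+.$$

By (7), $\operatorname{tr}_1\big(\mathcal R^\pm_{10}(y/Q)X_1\mathcal R^\pm_{10}(y)^{-1}\big)=\operatorname{tr}X$. Tracing out one factor at a time gives the same identity on $V^{\otimes k\ell}$. Applying it to operators with image in $W$ gives it on $W$. Since $\gamma=\lambda/Q$, equation (8) yields
$$\operatorname{tr}_W\big(\sigma\mathcal R^\pm_W(\gamma y)M\mathcal R^\pm_W(y)^{-1}\big)=\operatorname{tr}_W\big(\mathcal R^\pm_W(y/Q)\,\sigma M\,\mathcal R^\pm_W(y)^{-1}\big)=\operatorname{tr}_W(\sigma M).$$
Thus $S_k$ commutes with $\mathcal L^\pm$. Every $\mathbf x_{a,n}$ is a coefficient of one of these. ∎

## 4. The trigonometric algebra

Let $U$ be the $\mathbb C$-algebra with generators $x_{a,n}$ and $x_{a,0}^{-1}$, arranged as
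$$L^+(\zeta)=\sum_{a,\,n\ge0}x_{a,n}\zeta^ne_{a,a+n},\qquad L^-(\zeta)=\tau\sum_{a,\,n\le0}x_{a,n}\zeta^ne_{a,a+n},$$
and relations (5) at $s=0$. Thus $R^\pm$ replaces both $\mathcal R^\pm$ and $\mathcal R^{*\pm}$. There is a surjection $U\to A/sA$.

We call $n$ the *mode* of $x_{a,n}$. The *degree* of a word is the sum of its modes. Let $T$ be generated by the $x_{a,0}^{\pm1}$, and let $B^\pm$ be generated by $T$ and the coefficients of $L^\pm$.

### 4.1 Straightening

Define an alternating form on exponent vectors by
$$\omega(x_{a,n},x_{b,k})=[b+k-a-n]-[b-a]\qquad(n\le k).$$
The defining relations have the form
$$x_{a,n}x_{b,k}=t^{\omega(x_{a,n},x_{b,k})}\,x_{b,k}x_{a,n}+\text{corrections},\tag{10}$$
where the corrections are words of length two and the same degree.

To see this for $L^+$ or $L^-$ alone, expand $r(\zeta)/(1-z)$ in $\zeta$. With modes of the wrong sign set to zero, the relations are, for all $n,k\in\mathbb Z$,
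$$t^{[b-a]}x_{a,n}x_{b,k}-t^{[b+k-a-n]}x_{b,k}x_{a,n}=(1-Q)\Big(\sum_{\substack{m\ge1\\ m\equiv a+n-b-k}}\!\!x_{b,k+m}x_{a,n-m}-\sum_{\substack{m\ge1\\ m\equiv b-a}}x_{b,n-m}x_{a,k+m}\Big).$$
For $n\le k$ this is (10). For $n>k$, the terms with $0<m<n-k$ cancel under $m\mapsto n-k-m$. The terms with $m=n-k$, moved to the left, replace each $t^{[j]}$ by $t^{N-[-j]}$, and we again get (10). In both cases **the two modes of each correction lie strictly outside the interval between $n$ and $k$**, one on each side.

In the mixed relation, with $n\ge0\ge k$, the constant term $\mathsf K$ gives the main terms of (10). The corrections have modes $n-j\ge0\ge k+j$ with $j\ge1$.

For a word, let $d^+$ be the sum of its positive modes. Let $w^+$ and $w^-$ be the sums of the squares of its positive and of its negative modes. Compare words by the following criteria, in succession. The higher word has:

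1. larger $d^+$;
2. smaller $w^-$;
3. lexicographically larger exponents of the negative modes;
4. smaller $w^+$;
5. lexicographically larger exponents of the positive modes.

For the lexicographic comparisons use any ordering of the generators with $x_{N+1,n}\succ x_{N,n}\succ\dots\succ x_{2,n}$. Zero modes are ignored.

This order is compatible with products, and all corrections in (10) are lower than the main terms. In a fixed degree, only finitely many exponent vectors of nonzero modes lie below a given one. Hence $U$ is spanned by the *ordered monomials*: the modes weakly decrease from left to right, equal modes appear in a fixed order, and zero modes have exponents in $\mathbb Z$.

### 4.2 Linear independence

Let $\mathring B^\pm$ be the abstract algebras defined by the coefficients of $L^\pm$ alone, without inverses. Write
$$L_{[n]}=L_1^+(\xi_1)\cdots L_n^+(\xi_n),\qquad R_{[n]0}=R^+_{10}(\xi_1/\zeta)\cdots R^+_{n0}(\xi_n/\zeta).$$
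Define matrices $\Lambda(\zeta),\Pi(\zeta)$ in the space $0$, with entries in $\operatorname{End}(\mathring B^+)[[\zeta^{-1}]]$, by
$$\Lambda(\zeta)\,L_{[n]}=R_{[n]0}\,L_{[n]},\qquad \Pi(\zeta)\,L_{[n]}=L_{[n]}\,R_{[n]0}.\tag{11}$$
They are well defined by the Yang–Baxter equation. The entries of $\Lambda$ commute with those of $\Pi$. They preserve length, and the coefficient of $\zeta^{-j}$ lowers the degree by $j$. The inverse matrix $\widetilde\Pi$ sends $L_{[n]}$ to $L_{[n]}R_{[n]0}^{-1}$.

Iterating the relations of $U$ gives, for $u$ a polynomial in the coefficients of $L^+$,
$$\sum_k(\Lambda_{ik}(\zeta)u)\,L^+_{kj}(\zeta)=\sum_kL^+_{ik}(\zeta)\,(\Pi_{kj}(\zeta)u),\tag{12}$$
$$L^-_{il}(\zeta)\,u=\sum_{k,j}\big(\Lambda_{ik}(\zeta/\gamma)\widetilde\Pi_{jl}(\zeta)u\big)\,L^-_{kj}(\zeta).\tag{13}$$

**Proposition 5.** *The ordered monomials form a basis of $U$.*

*Proof.* Let $G$ be generated by the $x_{a,0},x_{a,1}$ with relations (10) without corrections. Set the other modes to zero. Then all relations of $\mathring B^+$ hold in $G$, because the two modes of a correction differ by at least two.

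A product of $M$ copies of this matrix $L^+$, with mutually commuting entries, again satisfies the relations. This gives a homomorphism $\mathring B^+\to G^{\otimes M}$. Order the monomials of $G^{\otimes M}$ lexicographically, with earlier copies first and mode $1$ before mode $0$. For $n<M$ the image of $x_{a,n}$ has leading monomial
$$x^{(1)}_{a,1}\,x^{(2)}_{a+1,1}\cdots x^{(n)}_{a+n-1,1}\;x^{(n+1)}_{a+n,0}\cdots x^{(M)}_{a+n,0}.$$
The variable $x^{(n+1)}_{a+n,0}$ occurs for no other generator of mode at least $n$. So these exponent vectors are linearly independent. As $M$ is arbitrary, the ordered monomials are independent in $\mathring B^+$. The same proof, with modes $0$ and $-1$, applies to $\mathring B^-$.

Let $L^+$ act on $\mathring B^+\otimes\mathring B^-$ by left multiplication, and let $L^-$ act by (13). Explicitly,
$$L_0^-\cdot(L_{[n]}\otimes b)=R^\gamma_{[n]0}\,(L_{[n]}\otimes L_0^-b)\,R_{[n]0}^{-1},$$
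where $R^\gamma$ has its arguments multiplied by $\gamma$. The mixed relation holds by construction. Also
$$L_0^-L_{0'}^-\cdot(L_{[n]}\otimes b)=R^\gamma_{[n]0'}R^\gamma_{[n]0}\,(L_{[n]}\otimes L_0^-L_{0'}^-b)\,(R_{[n]0'}R_{[n]0})^{-1}.$$
So the relation for $L^-$ follows from the Yang–Baxter equation.

This proves independence in the algebra where the constant terms of $L^+$ and $L^-$ are separate generators. By (10), the two copies of $x_{a,0}$ commute with every generator up to the same power of $t$, without corrections. We may therefore invert them, and their ratios are central. Setting these ratios equal to $1$ gives $U$ with the stated basis. ∎

The element $D_0=\prod_ax_{a,0}$ is central in $U$, and multiplication by it commutes with $\Lambda$ and $\Pi$. So these operators and the identities (12), (13) extend to $B^+=\mathring B^+[D_0^{-1}]$.

## 5. Proof of Theorem B

Put $K=L^+(0)$, so that $L^-(\infty)=\tau K$. Define $s_k$ by $s_0=1$, with $s_k/s_{k-1}=s^*$ for $k\ge0$ and $s_k/s_{k-1}=s$ for $k<0$. Consider
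$$\mathcal L(\zeta)\ \longmapsto\ \mathsf L(\zeta)={\prod_k}'\,\tau^kL^{\operatorname{sg}k}(s_k\zeta),\qquad\text{with regulators }\tau^kK.\tag{14}$$
We verify (1) by a reordering argument modelled on the cocycle proof in [JKOS]. We work with matrices over $U((\zeta_2))((\zeta_1))[[s]]$. Put
$$a_{j,l}=\tau^jR^{\operatorname{sg}j}\Big(\frac{s_{j+l}\,\zeta_1}{s_l\,\zeta_2}\Big),\qquad b_k=\big(\tau^kL^{\operatorname{sg}k}(s_k\zeta_1)\big)_1,\qquad c_l=\big(\tau^lL^{\operatorname{sg}l}(s_l\zeta_2)\big)_2 .$$
Their regulators $\alpha_j=\tau^j\mathsf K$, $\beta_k=(\tau^kK)_1$ and $\delta_l=(\tau^lK)_2$ commute with one another. Since $s/s^*=\gamma$, the relations of $U$ give
$$a_{j,l-1}\,b_{j+l}\,c_l=c_l\,b_{j+l}\,a_{j,l}\qquad(j,l\in\mathbb Z).$$
The matrices $R^\pm$ commute with $K_1K_2$. Setting $\zeta_1=0$ in the relations shows that $L_2^\pm$ commutes with $\mathsf KK_1$. Consequently:

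- $a_{j,l-1}$ commutes with $\beta_{j+l}\delta_l$;
- $c_l$ commutes with $\alpha_j\beta_{j+l}$;
- $b_{j+l}$ commutes with $\alpha_{j+1}^{-1}\delta_l$.

Form $F_l=\prod_j'(b_{j+l}a_{j,l})$ and $F'_l=\prod_j'(a_{j,l-1}b_{j+l})$, both with regulators $\alpha_j\beta_{j+l}$. Then $c_lF_l=F_l'c_l$. Moreover,
$$\delta_l^{-1}(a_{j,l-1}b_{j+l})\,\delta_l=\beta_{j+l}\;a_{j,l-1}\,(\alpha_{j+1}\beta_{j+l})^{-1}\,b_{j+l}\;\alpha_{j+1}.$$
The outer factors here cancel the regulators of $F_l'$. Regroup each $b_{j+l}$ with the following $a_{j+1,l-1}$. The leftover factors at both ends tend to $1$, so $\delta_l^{-1}F_l'\delta_l=F_{l-1}$. Hence
$$(c_{-M}\delta_{-M+1}^{-1}\cdots\delta_M^{-1}c_M)\,F_M=F'_{-M}\,(c_{-M}\delta_{-M+1}^{-1}\cdots\delta_M^{-1}c_M).$$

Split $F_M$ at $j\approx-M/2$. Modulo a high power of $s$, the $a$'s cancel their regulators to the left of this point, and the $b$'s cancel theirs to the right. So $F_M\to\mathsf L_1\mathcal R^{*+}$ by Lemma 1. In the same way $F'_{-M}\to\mathcal R^+\mathsf L_1$. This proves (1) for $\mathsf L$.

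The entries of $\mathsf L$ are power series in $\zeta$ and $\eta=s^*/\zeta$. At $\eta=0$ the product is $L^+(\zeta)$, and at $\zeta=0$ it is $\tau^{-1}L^-(1/\eta)$. So (14) defines a homomorphism $A\to U[[s]]$ with $\mathbf x_{a,n}\mapsto x_{a,n}+O(s)$.

Modulo $s$, this map is inverse to the surjection $U\to A/sA$. Both algebras are complete and torsion-free, so it is an isomorphism. Proposition 5 gives the basis. ∎

Let $J_m\subset U$ be the left ideal generated by the $x_{a,n}$ with $n<-m$, and put $\widetilde U=\varprojlim U/J_m$. By (14), $\mathcal L^-(\zeta)$ corresponds to $X(\zeta)L^-(\zeta)X'(\zeta)$, where $X,X'$ are invertible Laurent polynomial matrices modulo each power of $s$. Thus $\mathcal L^-$ and $L^-$ define the same smooth modules. Annihilators of vectors in these modules define both topologies, so
$$\widetilde A\cong\widetilde U[[s]].\tag{15}$$

## 6. Leading terms

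In Sections 6 and 7 we set $s=0$. We use a degeneration of the kind introduced in [DK].

Let $\mathsf G$ be the domain with the generators of $U$ and the relations (10) without corrections. For $u\ne0$, let $\operatorname{in}(u)\in\mathsf G$ be the sum of its highest terms in the ordered basis. Then $\operatorname{in}(uu')=\operatorname{in}(u)\operatorname{in}(u')$. Nonzero scalar factors are ignored below.

Fix $1\le k\le N$ and $I=\{1,\dots,k\}$. Let $(a_i)_{i\in\mathbb Z}$ enumerate $I+N\mathbb Z$ increasingly, with $a_1=1$. Let $\epsilon\in\{0,1\}$, with $\epsilon=0$ if $k=N$. For $e\ge\epsilon$ put
$$X_{k,e}=\prod_{i=1}^kx_{i,\;a_{i+e}-\epsilon-i}.$$

**Lemma 6.** *Let $\Delta$ denote the minors of $L^+$, and let $\ell'\ge1$. The coefficient of $\zeta^{\ell'(Ne-k\epsilon)}$ in $\prod_{i=0}^{\ell'-1}\Delta_{I,I-\epsilon}(\lambda^i\zeta)$ has leading part $X_{k,e}^{\ell'}$. For every $n\in\mathbb Z$, $D_n$ is a nonzero multiple of $\prod_ax_{a,n}$ plus words with larger $w^++w^-$.*

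*Proof.* The words of a minor are $\prod_{a\in I}x_{a,\phi(a)-a}$, where $\phi:I+N\mathbb Z\to I-\epsilon+N\mathbb Z$ is a bijection commuting with translation by $N$. Each has a nonzero coefficient.

Suppose $a<a'$ and $\phi(a)>\phi(a')$. Exchanging these two values periodically preserves the degree and strictly lowers $\sum(\phi(a)-a)^2$. So in degree $Ne-k\epsilon$ the unique minimizer is the increasing bijection $a_i\mapsto a_{i+e}-\epsilon$. This proves the case $\ell'=1$ and the assertion on $D_n$ for both signs of $n$.

The minimal value $w(e)$ satisfies
$$w(e+1)-2w(e)+w(e-1)=2\sum_{i=1}^k(a_{i+1}-a_i)(a_{i+e+1}-a_{i+e})>0.$$
So in a product of $\ell'$ minors the minimum is attained only when all factors have the same $e$. ∎

Straightening in $B^-$ never raises the smallest mode of a word. Hence $J_m$ is spanned by the ordered monomials containing a mode below $-m$, and $J_mB^-\subset J_m$. Thus
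$$M_m=U/J_m$$
is a $(U,B^-)$-bimodule, with the remaining ordered monomials as a basis. Write $1_m$ for its cyclic vector. Put $B_m^-=B^-/(B^-\cap J_m)$ and $y_a=x_{a+1,-m}$.

In $B_m^-$ the $y_a$ commute with one another, and $D_{-m}$ is a nonzero multiple of $y_1\cdots y_N$. The coefficient of $\zeta^{-m}$ in $L^-$ is $Y=\sum_ay_ae_{a,a-m}$.

**Lemma 7.** *Let $u$ lie in $U$, $B^+$ or $B_m^-$. Suppose there are nonzero scalars $\chi_a,\chi'_a$ such that $\chi_a\,ux_{a,n}=\chi'_{a+n}\,x_{a,n}u$ for all generators of that algebra. Then $u$ lies, respectively, in the algebra generated by:*

- *$D_0^{-1}$ and all $D_n$;*
- *$T$ and $D_1,D_2,\dots$;*
- *$T$, the $y_a$, and $D_{-1},\dots,D_{1-m}$.*

*Proof.* We may assume $u$ homogeneous. Each monomial $\mu$ of $\operatorname{in}(u)$ satisfies the same relations in $\mathsf G$. Let $\mu_{a,n}$ be its exponents.

Let $k$ be an interior point of the range of modes, and consider the exponent vector
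$$\delta=x_{b,k}\,x_{b+1,k}\,x_{b,k+1}^{-1}\,x_{b+1,k-1}^{-1}.$$
Its row indices cancel, and so do its column indices. Hence $t^{\omega(\mu,\delta)}=1$. For the same reason $\omega(x_{a,n},\delta)=0$ when $n\ne k$. A direct computation for $n=k$ gives
$$\omega(\mu,\delta)=N(\mu_{b+1,k}-\mu_{b,k}).$$
Since $t$ is not a root of unity, $\mu_{b,k}$ is independent of $b$.

By Lemma 6, $\mu$ is therefore the leading part of a product $u_\mu$ of powers of the $D_n$ and of generators whose mode is an endpoint of the range. For such generators (10) has no corrections. So $u_\mu$ satisfies the same relations as $u$. Subtract these elements from $u$ and use induction on the order. ∎

Write $m=Nm_0+\epsilon$ with $m_0\ge1$ and $\epsilon\in\{0,1\}$. Let $\mathcal P_m$ be the polynomial ring in the symbols
$$D_n\ \ (n\ge-m),\qquad S_{k,n}\ \ \big(n\ge-m_0(N-k)\big),$$
with $D_0$ inverted.

**Lemma 8.** *The generators of $\mathcal P$ not in this list kill $1_m$. Distinct monomials of $\mathcal P_m$, applied to $1_m$, have distinct monomials as leading parts. The leading part of $S_{k,n}1_m$ has $d^+=\ell j$, where $j=Nn+m(N-k)$.*

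*Proof.* Clearly $D_n1_m=0$ for $n<-m$. The series $\widehat L^-_W(\zeta)1_m$ is a polynomial in $\zeta^{-1}$ of degree at most $m\ell(N-k)$. Its coefficient $\widehat Y_W$ in that degree is obtained by substituting $Y\zeta^{-m}$ for $L^-$. So $S_{k,n}1_m=0$ if $j<0$, that is, if $n<-m_0(N-k)$.

If $j\ge0$, all terms of $S_{k,n}1_m$ have $d^+\le\ell j$. Those with $d^+=\ell j$ form the coefficient of $\zeta^{\ell j}$ in
$$\operatorname{tr}_W\big(\sigma L^+_W(\zeta)\widehat Y_W\big).\tag{16}$$
The column $(I_1,\dots,I_\ell)$ of $\widehat Y_W$ has one nonzero entry. It lies in row $(I_1-m,\dots,I_\ell-m)$ and is a multiple of $\prod_i\prod_{a\notin I_i}y_a$.

The highest of these monomials is $(y_{k+1}\cdots y_N)^\ell$, and it occurs only when every $I_i$ is $\{1,\dots,k\}$. The corresponding weight space of $W$ is one-dimensional, so $\sigma$ acts on it by a nonzero scalar. By Lemma 6,
$$\operatorname{in}(S_{k,n}1_m)=(X_{k,e}\,y_{k+1}\cdots y_N)^\ell,\qquad j=Ne-k\epsilon .$$

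These exponent vectors and those of the $\operatorname{in}(D_n)$ are linearly independent. Indeed, $x_{N,n}$ with $n\ge0$ occurs only in $\operatorname{in}(D_n)$. Once these vectors are removed, take $k=N-1,\dots,1$ in turn. Each $X_{k,e}$ contains one variable with first index $k$, and this variable occurs in no other remaining vector. Finally, the $\operatorname{in}(D_n)$ with $n<0$ involve disjoint sets of variables.

If $Z,Z'$ are central, $Z1_m=u1_m$ and $Z'1_m=u'1_m$, then $ZZ'1_m=u'u1_m$. So leading parts multiply, and the lemma follows. ∎

## 7. There are no other central elements

Define integers $h(d)$ by
$$\sum_{d\ge0}h(d)X^d=\prod_{j\ge1}\frac1{1-X^{Nj}}\ \prod_{j\ge1}\frac{1-X^{N\ell j}}{1-X^{\ell j}},\tag{17}$$
omitting the second product if $\ell=\infty$. That product counts the partitions whose parts are divisible by $\ell$ and have multiplicities less than $N$. Call these partitions *admissible*. For $\ell=\infty$ only the empty partition is admissible.

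The algebra $B^+$ is graded by degree and by length, with $x_{a,0}^{-1}$ of length $-1$. Let $B^+_d$ be the part of degree $d$. Let $B^\circ$ be the sum of the parts of lengths $0,\dots,N-1$.

**Proposition 9.** *The space of $u\in B_d^+\cap B^\circ$ satisfying*
$$\Lambda_{i+1,j+1}(\zeta)\,u=\Pi_{ij}(\lambda\zeta)\,u\qquad\text{for all }i,j\tag{18}$$
*has dimension at most $h(d)$.*

*Proof.* We embed this space in a space of twisted traces on $B^-$ and count those.

By the Yang–Baxter equation, $L^-\mapsto\Lambda$ defines a representation $X\mapsto\Lambda_X$ of $B^-$ on $B^+$. In it $\operatorname{qdet}L^-$ acts as $1$. Indeed, by (11) it acts through inverses of the operators $\operatorname{qdet}R^-$, which equal $1$ by Lemma 2.

The zero modes act diagonally. Consider a monomial with $\beta_a$ letters of first index $a$. On it $\Lambda_{jj}(\infty)$ acts by $t$ to the power $\sum_a\beta_a([j-a]-\frac{N-1}2)$. The successive differences of these exponents are $|\beta|-N\beta_j$. So the eigenvalues determine the *row weight* $\beta$ modulo $(1,\dots,1)$. On $B^\circ$ they determine it exactly.

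Let $\mathcal F=\mathbb C[f_1,f_2,\dots]$ with $\deg f_j=Nj$. Let $\mathrm{ev}:B^+\to\mathcal F$ be the graded homomorphism sending $L^+(\xi)$ to the scalar matrix $1+\sum_j f_j\xi^{Nj}$. By (11), $\mathrm{ev}\circ\Lambda_{ij}=\mathrm{ev}\circ\Pi_{ij}$. Put
$$\Phi_u(X)=\mathrm{ev}(\Lambda_Xu)\qquad(X\in B^-).$$

*Step 1: $u\mapsto\Phi_u$ is injective on $B^\circ$.* The kernel is stable under the coefficients of $\Lambda$. It is stable under those of $\Pi$, because they commute with $\Lambda$ and $\mathrm{ev}\circ\Pi=\mathrm{ev}\circ\Lambda$.

Suppose the kernel is nonzero, and take $u\ne0$ in it with least top degree. All nonconstant coefficients of $\Lambda$ and $\Pi$ kill $u$. We may take $u$ to be a joint eigenvector of the constant ones. Then (12) shows that Lemma 7 applies. As $u$ has a single row weight,
$$u=\prod_ax_{a,0}^{\beta_a}\cdot F(D_1/D_0,D_2/D_0,\dots)$$
for a nonzero polynomial $F$.

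Now $\mathrm{ev}(D_n)$ equals $(1+Q^{-n}+\dots+Q^{-(N-1)n})f_n$ plus a polynomial in the earlier $f_j$. These elements are algebraically independent. So $\Phi_u(1)\ne0$, a contradiction.

*Step 2: the trace identity.* Let $u$ satisfy (18), and write $\Phi=\Phi_u$. Then
$$\mathrm{ev}\big(\Lambda_X\Lambda_{i+1,j+1}(\zeta)u\big)=\mathrm{ev}\big(\Pi_{ij}(\lambda\zeta)\Lambda_Xu\big)=\mathrm{ev}\big(\Lambda_{ij}(\lambda\zeta)\Lambda_Xu\big).$$
In components,
$$\Phi(Xx_{a+1,n})=\lambda^n\,\Phi(x_{a,n}X)\qquad(n\le0).\tag{19}$$
Also $\Phi(D_nX)=0$ for $n<0$.

*Step 3: zero modes can be dropped.* Fix a word $X$. On the group of monomials $\theta\in T$, the function $\theta\mapsto\Phi(X\theta)$ is a linear combination of characters $\chi$. These take values in $t^{\mathbb Z/2}$ and satisfy $\chi(D_0)=1$.

Equation (19) with $n=0$ prescribes every ratio $\chi(x_{a+1,0})/\chi(x_{a,0})$. It therefore prescribes $\chi(x_{a,0})^N$. The group $t^{\mathbb Z/2}$ is torsion-free, so at most one character occurs. Thus $\Phi(X\theta)\ne0$ implies $\Phi(X)\ne0$.

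*Step 4: reduction to admissible partitions.* Suppose $\Phi\ne0$. Choose a word $X$ with $\Phi(X)\ne0$ and with $w^-$ maximal among such words of its degree. By Step 3 we may assume that $X$ has no zero modes. On words with this degree and this $w^-$, the functional $\Phi$ kills all corrections in (10).

So we may reorder $X$ as $x_{a,n}X'$, where $x_{a,n}$ is any chosen letter. By (19),
$$\lambda^n\,\Phi(x_{b,n}X')=t^{\omega(X',\,x_{b+1,n})}\,\Phi(x_{b+1,n}X')\qquad\text{for all }b .$$
Hence the first index of any letter can be changed at will without making $\Phi$ vanish. Going once around the cycle and using $\sum_b\omega(\,\cdot\,,x_{b,n})=0$, we get $\lambda^{Nn}=1$. So $\ell$ divides $n$.

Suppose a mode $n$ occurs at least $N$ times. Then we may take $X=(\prod_ax_{a,n})X''$. By Lemma 6, $\Phi(X)$ is proportional to $\Phi(D_nX'')=0$, a contradiction.

Therefore $\Phi$ is nonzero on $x_{1,-n_1}x_{1,-n_2}\cdots$ for some admissible partition $(n_1,n_2,\dots)$. By Step 1, $u$ is determined by the values of $\Phi_u$ on these words. Each value lies in the part of $\mathcal F$ of degree $d-\sum n_i$. The total dimension of these spaces is $h(d)$. ∎

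**Proposition 10.** *Let $m=Nm_0+1$ with $m_0\ge1$. If $v\in M_m$ satisfies $xv=vx$ for all $x\in B^-$, then $v\in\mathcal P_m1_m$.*

*Proof.* We first work in $M_m[D_{-m}^{-1}]$, where the $y_a$ may have negative exponents. Grade this space by $d^+$. Let $\bar v$ be the top component of $v$, say with $d^+=d$.

*Step 1: the shape of $\bar v$.* Write $\bar v=\sum_\mu\mu\,b_\mu$, where $\mu$ runs over the ordered monomials in positive modes. Taking top components in $x_{a,n}v=vx_{a,n}$ gives
$$t^{\omega(x_{a,n},\mu)}\,x_{a,n}b_\mu=b_\mu x_{a,n}\qquad(-m\le n\le0).$$
The exponent is a function of $a+n$ minus a function of $a$, both read modulo $N$. By Lemma 7,
$$\bar v\in B_d^+[y^{\pm1}]\otimes\mathbb C[D_{-1},\dots,D_{1-m}].$$
This product is a tensor product, by comparison of leading parts.

*Step 2: the equation for $\bar v$.* For $n\ge0$, take the coefficient of $\zeta^{-m-n}$ in $L^-(\zeta)v=vL^-(\zeta)$, and then its component with $d^+=d-n$. Compute the left side by (13). Since $L^-$ has no modes below $-m$ in $B^-_m$, only $\bar v$ and $Y$ contribute. The right side vanishes for $n>0$. Altogether, $w=\bar v$ satisfies
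$$\sum_{k,j}\big(\Lambda_{ik}(\zeta/\gamma)\widetilde\Pi_{jl}(\zeta)\,w\big)\,Y_{kj}=w\,Y_{il},\tag{20}$$
where the operators act on the factor $B^+$.

Let $H_d$ be the space of $w=\sum_\nu u_\nu y^\nu\in B_d^+[y^{\pm1}]$ that satisfy (20) and commute with $T$. We have shown that
$$\bar v\in H_d\otimes\mathbb C[D_{-1},\dots,D_{1-m}].\tag{21}$$
The space $H_d$ is graded by the length of $u_\nu$ and by $|\nu|$. Multiplication by $D_0$ shifts the first grading by $N$, and multiplication by $D_{-m}$ shifts the second by $N$. So
$$H_d=H_d^\circ\otimes\mathbb C[D_0^{\pm1},D_{-m}^{\pm1}],$$
where $H_d^\circ$ is the part in which both gradings lie in $\{0,\dots,N-1\}$.

*Step 3: $\dim H_d^\circ\le h(d)$.* Send $w\in H_d^\circ$ to $u=\sum_\nu u_\nu$. Since $m\equiv1\pmod N$, we have
$$y^\nu x_{a,0}=t^{|\nu|-N\nu_a}\,x_{a,0}\,y^\nu .$$
So the $u_\nu$ lie in distinct eigenspaces for conjugation by the zero modes, and $w\mapsto u$ is injective.

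Setting all $y_a=1$ in (20) gives
$$\sum_j\Lambda_{i,j+1}(\zeta/\gamma)\widetilde\Pi_{jl}(\zeta)\,u=\delta_{l,i-1}\,u .$$
By (7) and (11), $\sum_l\Pi_{lj'}(Q\zeta)\widetilde\Pi_{jl}(\zeta)=\delta_{jj'}$. Applying this yields $\Lambda_{i,j+1}(\zeta/\gamma)u=\Pi_{i-1,j}(Q\zeta)u$. This is (18), because $\lambda=\gamma Q$. Proposition 9 gives the bound.

*Step 4: the bound is attained.* As $S_{k,n}$ runs over the generators of $\mathcal P_m$, the integer $j=Nn+m(N-k)$ runs exactly once over the positive integers not divisible by $N$. The element $D_n$ with $n\ge1$ has $d^+=Nn$. By (17), there are exactly $h(d)$ monomials in these generators whose top component on $1_m$ has $d^+=d$.

By (16), these top components are bihomogeneous elements of $B_d^+[y]$. By (21) they lie in $H_d$. Multiply each by the powers of $D_0$ and $D_{-m}$ that put it in $H_d^\circ$. The results are linearly independent by Lemma 8, so they form a basis of $H_d^\circ$.

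By (21), $\bar v$ is therefore the top component of an element of $\mathcal P_m[D_{-m}^{-1}]1_m$. Subtract that element and use induction on $d$. This gives $v\in\mathcal P_m[D_{-m}^{-1}]1_m$.

*Step 5: removing the denominator.* Write $D_{-m}^jv=F1_m$ with $F\in\mathcal P_m$ and $j\ge0$ minimal. Suppose $j>0$. Projecting to $M_{m-1}$ gives $F1_{m-1}=0$.

By definition, $\mathcal P_m=\mathcal P_{m-1}[D_{-m}]$. Lemma 8 for $m-1$ then shows that $D_{-m}$ divides $F$. But $D_{-m}$ acts injectively on $M_m$, which contradicts the minimality of $j$. ∎

## 8. Proof of Theorem A

By Lemma 7, the center of $U$ is generated by $D_0^{-1}$ and the $D_n$. They are algebraically independent by Lemma 6.

Let $Z$ be central in $\widetilde U$, and let $m=Nm_0+1$. Right multiplication by $x\in B^-$ is a module endomorphism of $M_m$. Hence
$$x(Z1_m)=Z(1_mx)=(Z1_m)x .$$
By Proposition 10 and Lemma 8, $Z1_m=F_m1_m$ for a unique $F_m\in\mathcal P_m$. Uniqueness makes the $F_m$ compatible. The quotients $\mathcal P_m$ of $\mathcal P$ are cofinal with those defining $\widehat{\mathcal P}$. So the center of $\widetilde U$ is $\widehat{\mathcal P}$.

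By Lemma 2 and Section 3, the elliptic $D_n$ and $S_{k,n}$ are central and tend to $0$ as $n\to-\infty$. They define a homomorphism from $\widehat{\mathcal P}[[s]]$ to the center of $\widetilde A$. By (15), $\widetilde A$ is $s$-adically complete and torsion-free, with $\widetilde A/s\widetilde A=\widetilde U$. The homomorphism is injective because its reduction $\widehat{\mathcal P}\to\widetilde U$ is injective.

If $Z\in\widetilde A$ is central, its reduction comes from some $F\in\widehat{\mathcal P}$. Then $(Z-F)/s$ is again central. Iterating proves surjectivity, and hence part 2. The same argument in $A\cong U[[s]]$ proves part 1. ∎
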